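# Abelian surfaces in toric fourfolds: Picard number at most three, and the Fano case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smooth complete toric fourfolds of Picard number two that contain an abelian surface. We also determine those of Picard number three, and the Fano ones, that contain a totally nondegenerate abelian surface. This answers questions of Sankaran and Sato. The del Pezzo fourfold $V^4$ and Sato's fourfold $W$ both contain such surfaces, and the second example disproves a conjecture of Sato.

## 1. Introduction

We work over $\mathbb C$. An abelian surface $A$ in a smooth complete toric fourfold $X$ is *totally nondegenerate* if it meets every torus-invariant prime divisor. Sankaran [S1] asked which $X$ with $\rho(X)\le2$ contain an abelian surface. Sato [Sa2, Problem 1.1] asked which of the 124 smooth toric Fano fourfolds contain a totally nondegenerate one.

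### Previous results

Totally nondegenerate abelian surfaces exist in $\mathbb P^4$ [HM], in $\mathbb P^1\times\mathbb P^3$ [H, L], and in products of two toric del Pezzo surfaces.

Sankaran [S1] excluded them from nontrivial $\mathbb P^3$-bundles over $\mathbb P^1$ and nontrivial $\mathbb P^1$-bundles over $\mathbb P^3$. For $\mathbb P^2$-bundles over $\mathbb P^2$ he gave partial restrictions. The existence claim [S1, Theorem 3.1] rests on a miscalculation found by Kajiwara, and was withdrawn in [S2].

Building on work of Kajiwara [K], which I quote as reported in [Sa2, S2], Sato proved the following. The notation is that of [B2, Sa1].

**Sato's reduction** [Sa2, Theorem 6.4]. *A smooth toric Fano fourfold containing a totally nondegenerate abelian surface is one of the examples above, or one of twelve further types with $\rho\le3$, or one of*
$$L_{11},\ L_{13},\ I_9,\ Q_{16},\ U_8,\ Z_1,\ Z_2,\ V^4,\ W.$$

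Sankaran [S2] excluded five of the twelve types. Sixteen cases remained open: $D_7,D_{11},D_{14},D_{17},G_3,G_4,G_5$ and the nine displayed.

### New results

**Theorem A.** *A smooth complete toric fourfold with $\rho=2$ contains an abelian surface if and only if it is $\mathbb P^1\times\mathbb P^3$, $\mathbb P^2\times\mathbb P^2$, or the blow-up of $\mathbb P^4$ in a point or a line. In the last two cases every abelian surface misses the exceptional divisor.*

For $S=\mathbb P^1\times\mathbb P^1$ or $\mathbb F_1$, let $\lambda$ generate $K_S^\perp\subset\operatorname{Pic}S$. Thus $\lambda=\mathcal O(1,-1)$ or $\lambda=\mathcal O(H-3E)$ respectively. Let $X_*$ be the toric $\mathbb P^2$-bundle over $\mathbb P^1\times\mathbb P^1$ whose three horizontal invariant divisors satisfy $D_0\sim D_1$ and $\mathcal O(D_2-D_0)\cong\mathcal O(1,1)$.

**Theorem B.** *A smooth complete toric fourfold with $\rho=3$ contains a totally nondegenerate abelian surface if and only if it is one of the following:*

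1. *$\mathbb P(\mathcal O\oplus\lambda^r\oplus\lambda^s)$ over $\mathbb F_1$, with $r,s\in\mathbb Z$;*
2. *$\mathbb P(\mathcal O\oplus\lambda^r\oplus\lambda^s)$ over $\mathbb P^1\times\mathbb P^1$, with $\gcd(r,s)\ne1$ or $3\mid r+s$;*
3. *$X_*$.*

**Theorem C.** *Exactly 19 smooth toric Fano fourfolds contain a totally nondegenerate abelian surface. They are $\mathbb P^4$, $\mathbb P^1\times\mathbb P^3$, the fifteen products of two toric del Pezzo surfaces, $V^4$, and $W$.*

Sato conjectured that the absence of totally nondegenerate abelian surfaces is preserved by blowing up an invariant surface [Sa2, Conjecture 4.3]. Since $W$ is such a blow-up of $Z_1$, **Theorem C disproves this conjecture.**

Like the earlier papers, we use the self-intersection formula and the positivity of curves on $A$. The main additional obstructions are Lemmas 2.3 and 2.4, which exclude numerically admissible classes. Only Theorem C uses Sato's reduction. No computer calculation is needed.

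## 2. Tools

Throughout, $X$ is projective. For $\rho\le3$ this is automatic [KS]. Let $v_i$ be the ray generators, $D_i$ the invariant divisors, and $s_i$ the Cox coordinates. Put $d_i=\mathcal O(D_i)|_A$ and $\Lambda=[A]^2$. We write $\operatorname{Pic}A$ additively and use $\equiv$ for numerical equivalence.

Since $T_A$ is trivial, the normal bundle of $A$ has Chern class $\prod(1+d_i)$. Hence
$$\Lambda=\sum_{i<j}d_id_j.\tag{1}$$

**Lemma 2.1.** *A smooth projective toric threefold contains no abelian surface. For $A\subset X$, the section $s_i|_A$ is not a linear combination of the other Cox monomials of the same degree. In particular it is nonzero.*

*Proof.* The first assertion is well known. In a threefold, $A$ is not an invariant divisor, so the $d_i$ are effective and hence nef. The normal bundle has rank one, so $d_id_j=0$ for $i\ne j$. Each $d_i$ is a combination of the others, so also $d_i^2=0$. This contradicts projectivity.

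If $f$ is a combination of the other monomials of the same degree, then $s_i\mapsto s_i-f$ induces an automorphism of $X$ [C, §4]. So $s_i=f$ on $A$ would give an abelian surface in $D_i$. ∎

We use the following standard facts about abelian surfaces [BL].

* The intersection form is even, and effective divisors are nef.
* A nonzero effective divisor $d$ is either ample, with $h^0(d)=d^2/2$, or a sum of $m$ translates of an elliptic curve $C$. In the second case we say that $d$ has **type $C$**. Then $h^0(d)=m$, and $d$ is trivial on each translate of $C$.
* Two nonzero effective divisors have intersection number zero exactly when they have the same type. Two or three distinct types are numerically independent. If $C\cdot C'=1$, then $A\cong C\times C'$.
* A base-point-free bundle has degree $0$ or at least $2$ on each curve. If it is ample, its square is at least $6$. If it has type $C$, then $m\ge2$.

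**Lemma 2.2.** *Suppose that on an elliptic curve $C\subset A$ each $d_i$ is isomorphic either to $\mathcal O_C$ or to one fixed bundle $L$. Then $\deg L\ge3$.*

*Proof.* In Cox coordinates, the embedding $C\to X$ is given by constants and sections of $L$. It therefore factors through the rational map defined by $|L|$. ∎

For an elliptic curve $C\subset A$, put $V(C)=\{i:d_i\cdot C>0\}$.

**Lemma 2.3.** *The set $V(C)$ has at least three elements. If the $v_i$ with $i\in V(C)$ span a plane, in particular if $|V(C)|=3$, then the corresponding $d_i$ all have the same type.*

*Proof.* Write $V=V(C)$, and let $\Pi$ be the span of these rays. A character $m\in\Pi^\perp$ has divisor on $A$ supported on translates of $C$, so it is constant on a general translate. This translate is not rational, so $\dim\Pi\ge2$. The relation $\sum(d_i\cdot C)v_i=0$ gives $|V|\ge\dim\Pi+1$.

Let $R$ be the space of linear relations among all the rays, and consider the Euler sequence
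$$0\to R\otimes\mathcal O_X\to\bigoplus\mathcal O(D_i)\to T_X\to0.$$
Let $R_V\subset R$ consist of the relations supported on $V$, and put
$$\mathcal F=\operatorname{coker}\Big(R_V\otimes\mathcal O_A\to\bigoplus_{i\in V}\mathcal O_A(d_i)\Big).$$
This is a vector bundle of rank $\dim\Pi$. The natural map $\mathcal F\to T_X|_A$ is injective as a map of sheaves, because it is injective over the torus.

Let $\partial$ be a nonzero invariant vector field on $A$ tangent to $C$. We claim that $\partial$ is a section of $\mathcal F$. Write the embedding locally in Cox coordinates as $(f_i)$, so that $\partial$ is represented by $(\partial f_i)$.

For $i\notin V$ the zeros of $f_i$ lie on translates of $C$, so $\mu_i=\partial f_i/f_i$ is regular. Since $\partial$ kills the characters in $\Pi^\perp$, the vector $\sum_{i\notin V}\mu_iv_i$ takes values in $\Pi_{\mathbb C}$. Choose regular functions $\mu_i$ for $i\in V$ so that $\sum_i\mu_iv_i=0$. Then $(\partial f_i-\mu_if_i)$ also represents $\partial$, and it is supported on $V$. This proves the claim.

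Thus $\mathcal F$ has a nowhere vanishing section. If $\dim\Pi=2$, then $0=c_2(\mathcal F)=\sum_{i<j\in V}d_id_j$, so every summand vanishes. ∎

A *toric bundle* is a locally trivial toric fibration. Its rays, and its invariant divisors, divide into those coming from the base and those coming from the fibre. We call the latter *fibre rays* and *fibre divisors*.

**Lemma 2.4.** *(a) Let $X\to\mathbb P^1$ be a toric bundle, and let $a$ be the pull-back of $\mathcal O(1)$ to $A$. Then $a\equiv\nu C$ with $C$ elliptic and $\nu\ge2$, and*
$$\Lambda=\nu\sum_{\substack{i<j\\ \text{fibre rays}}}d_id_j.\tag{2}$$

*(b) Let $X\to S$ be a toric bundle over a surface, and let $A$ be totally nondegenerate. If all base divisors have type $C$, then all fibre divisors have a common type $C'\ne C$.*

*Proof.* (a) We have $a^2=0$, and $a\ne0$ by Lemma 2.1. So $A\to\mathbb P^1$ factors through a map $B=A/C\to\mathbb P^1$ of degree $\nu\ge2$, and $A$ embeds in the smooth fourfold $X_B=X\times_{\mathbb P^1}B$.

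The fibre has no odd cohomology. By Leray–Hirsch, every class in $H^4(X_B,\mathbb Q)$ is therefore pulled back from $X$. So the class of $A$ in $X_B$ is the pull-back of $[A]/\nu$, and its square is $\Lambda/\nu$. Since $T_B$ is trivial, the self-intersection formula in $X_B$ gives (2).

(b) With $B=A/C$, the surface $A$ is a divisor in the smooth threefold $X\times_SB$. Its normal bundle has rank one, so the sum of $d_id_j$ over pairs of fibre rays is zero. The common type is not $C$, because $X$ is projective. ∎

### Two formulas for $\Lambda$

Let $p$ be the projection of a split $\mathbb P^r$-bundle, with coordinate hyperplanes $D_0,\dots,D_r$. Since $D_0\cdots D_r=0$, the classes $D_0\cdots D_{k-1}$ and $D_{k+1}\cdots D_r$ form dual bases over the cohomology of the base. Thus, for classes of complementary degree,
$$\alpha\cdot\beta=\sum_{k=0}^r p_*(\alpha D_0\cdots D_{k-1})\cdot p_*(\beta D_{k+1}\cdots D_r).\tag{3}$$
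For a $\mathbb P^2$-bundle over a surface this gives
$$\Lambda=\deg(p|_A)\,(d_0d_1+d_1d_2)+p_*d_0\cdot p_*d_2.\tag{3'}$$

Next let $\pi:X\to X'$ blow up a smooth surface $\Sigma$, with exceptional divisor $j:E\to X$. Let $\eta\in H^2(\Sigma)$ be the push-forward of $[A]|_E$. Then $[A]=\pi^*\pi_*[A]-j_*(\pi|_E)^*\eta$ is an orthogonal decomposition, so
$$\Lambda=(\pi_*[A])^2-\eta^2.\tag{4}$$

## 3. Constructions

### 3.1. Twisted products

Let $P\to S$ be a toric bundle whose base $S$ and fibre $F$ are toric del Pezzo surfaces. It is associated with a principal bundle under the torus $T_F$ of $F$. Let $B\subset S$ and $C\subset F$ be smooth anticanonical curves.

Suppose that over $B$ the principal bundle is induced from a connected étale $G$-cover $\tilde B\to B$, where $G\subset T_F$ is finite, preserves $C$, and acts freely on $C$. Then $G$ acts on $\tilde B$ and $C$ by translations, so
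$$A=(\tilde B\times C)/G\ \subset\ (\tilde B\times F)/G=P|_B$$
is an abelian surface. It is totally nondegenerate because $B$ and $C$ are ample.

Suppose also that $B$ and $C$ miss the torus-fixed points. Then each point of $A$ lies on at most one base divisor and at most one fibre divisor. Consequently:

$(*)$ *The surface $A$ embeds, totally nondegenerately, in every smooth toric fourfold that has the same rays as $P$ and in which each base ray spans a cone with each fibre ray.*

**The fourfold $V^4$.** Its rays are $\pm e_1,\dots,\pm e_5$, where $\sum e_i=0$, and any two non-opposite rays span a cone. Take $\pm e_4,\pm e_5$ as fibre rays. The other six rays project onto the fan of the blow-up $S$ of $\mathbb P^2$ in three points. The class $D_{e_i}-D_{-e_i}$ is independent of $i$. Hence the bundle with these rays is
$$P=\mathbb P(\mathcal O\oplus R)\times_S\mathbb P(\mathcal O\oplus R),\qquad R=\mathcal O(H-E_1-E_2-E_3).$$

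On a smooth plane cubic $B$ choose $p_1,p_2,p_3$, general subject to $\mathcal O_B(H-p_1-p_2-p_3)$ having order two. They are not collinear, so we may take them as the three centres. No line $p_ip_j$ is tangent to $B$ at $p_i$, so $B\subset S$ misses the fixed points.

Let $G$ be generated by $(x,y)\mapsto(-x,-y)$ on $F=\mathbb P^1\times\mathbb P^1$. Let $C$ be a general member of the base-point-free system spanned by $1,x^2,y^2,x^2y^2,xy$. It is smooth and invariant. It misses the four torus-fixed points, which are the only fixed points of $G$. Now $(*)$ gives $A\subset V^4$.

**The fourfold $W$.** Start with $\mathbb P^2\times\mathbb P^2$, with rays $x_i,y_i$ for $i=1,2,3$. The fourfold $W$ is obtained by blowing up the three surfaces $D_{x_i}\cap D_{y_i}$ [Sa1]. The new rays are $z_i=x_i+y_i$, and the only pairs not spanning a cone are the $\{x_i,y_i\}$.

Take the $z_i$ as fibre rays. The base is the same surface $S$, with $E_i$ corresponding to $x_i$. The class $D_{z_i}+D_{x_i}$ is independent of $i$, so $P$ is the bundle of lines in $\bigoplus\mathcal O(-E_i)$.

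On a smooth cubic $B$ take the centres $p_i=p+i\tau$, with $p$ general and $\tau$ of order three. Again they are not collinear, and $B\subset S$ misses the fixed points. Take $G=\langle\operatorname{diag}(1,\zeta,\zeta^2)\rangle$ with $\zeta=e^{2\pi i/3}$, and let $C$ be a smooth Hesse cubic $x^3+y^3+z^3=t\,xyz$. Now $(*)$ gives $A\subset W$.

In both constructions the moduli of $B$ and $C$ vary independently, so we obtain two-dimensional families.

**Theorem B(1).** Blow up a flex of a smooth plane cubic $B$. Then $\lambda|_B$ is trivial, and we take $G=1$.

**Theorem B(2).** Given $0\ne\eta\in\operatorname{Pic}^0B$, embed $B$ in $\mathbb P^1\times\mathbb P^1$ by two bundles of degree two with difference $\eta$. Then $\lambda|_B=\eta$. If some $n\ge2$ divides both $r$ and $s$, take $\eta$ of order $n$ and $G=1$. Otherwise the hypothesis makes $0,r,s$ distinct modulo $3$. Take $\eta$ of order three, with $G$ and $C$ as for $W$.

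### 3.2. The fourfold $X_*$

The open set $X_*\setminus(D_0\cap D_1)$ is the total space of $\mathcal O(1,1,1)$ over $(\mathbb P^1)^3$. Let $E$ be an elliptic curve, choose $c\in E$ with $2c\ne0$, and put
$$A=\{p_1+p_2+p_3=c\}\subset E^3,\qquad \pi=(\wp,\wp,\wp):A\to(\mathbb P^1)^3.$$

Two distinct points with the same image differ by sign changes. They cannot differ in exactly one coordinate, and they cannot differ in all three because $2c\ne0$. So they lie on one of the twelve elliptic curves
$$\Gamma=\{p_i+p_j=\tau\},\qquad 2\tau=0.$$
Similarly, a nonzero tangent vector killed by $d\pi$ has exactly two nonzero components, both at 2-torsion coordinates. It is therefore tangent to some $\Gamma$.

On $\Gamma$, the map $\pi$ is a double cover $w^2=f_4$ of a smooth rational curve. The bundle $L=\pi^*\mathcal O(1,1,1)$ restricts to the pull-back of $\mathcal O(2)$, so
$$H^0(\Gamma,L)=H^0(\mathbb P^1,\mathcal O(2))\oplus\mathbb Cw.$$
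Any section with nonzero $w$-component embeds $\Gamma$ in the total space.

Up to reordering, $L-\Gamma\equiv2C_1+2C_2+C_3$, where $C_i$ is a fibre of $p_i$. This class is ample, so $H^0(A,L)\to H^0(\Gamma,L)$ is onto. A general section of $L$ thus embeds all twelve curves, and hence embeds $A$ in $X_*$. The image meets every invariant divisor.

## 4. Proof of Theorem A

Existence follows from [L], from products of plane cubics, and from [HM] with a general point or line as centre. For the converse, $X$ is a split projective bundle over a projective space [Kl]. Assume that $X$ is not a product. In this section some $d_i$ may be zero.

**$\mathbb P^3$-bundles over $\mathbb P^1$.** Write $a\equiv\nu C$ and $d_j=d+r_ja$, with $\min r_j=0$ and $r=\sum r_j>0$. Put $e=d\cdot C>0$ and
$$\omega=d_0d_1+d_2d_3=2d^2+\nu er.$$
Formulas (3), (2) and (1) give
$$\Lambda=\nu e\omega=3\nu\omega=3\omega+8\nu e.$$
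Thus $e=3$ and $2d^2+3\nu r=8\nu/(\nu-1)$. As $d^2$ is even and nonnegative, this forces $\nu=r=d^2=2$. Then at least two $r_j$ vanish while $h^0(d)=1$, contrary to Lemma 2.1.

**$\mathbb P^1$-bundles over $\mathbb P^3$.** The pull-back $h$ of $\mathcal O(1)$ is ample, because $A$ contains no fibre. Lemma 2.1 gives $x=h^2\ge8$. The fibre divisors $d$ and $d+rh$, with $r>0$, are disjoint, so $d=0$. Formulas (1) and (3) give $rx^2=6x+4rx$. Hence $r=1$ and $x=10$. So $X$ is the blow-up of a point, and $A$ misses the exceptional divisor.

**$\mathbb P^2$-bundles over $\mathbb P^2$.** Let $h\ne0$ be the pull-back of $\mathcal O(1)$. The fibre divisors are $d,\ d+ph,\ d+qh$, with $0\le p\le q$ and $s=p+q>0$.

If $h$ had type $C$, Lemma 2.3 would give $d$ and $d+qh$ a common type different from $C$, which is impossible. So $x=h^2\ge6$. Put $y=hd$ and $z=d^2$. By (1) and (3′), the following quantity vanishes:
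$$\Phi=(2x-3)z+y^2-9y+2sy(x-1)+pq\,x(x-1)-3(s+1)x.$$

If $y=0$, then $d=0$ and $pq(x-1)=3(s+1)$. This forces $p=1$ and $q(x-4)=6$. Lemma 2.1 then gives $h^0(h)\ge4$, so $q=1$. Thus $X$ is the blow-up of a line, and $A$ misses the exceptional divisor.

Otherwise $y\ge2$, and $\Phi$ is increasing in $y$. If $p\ge1$, then $s\ge2$ and $pq\ge s/2$, so $\Phi\ge x^2-2x-22>0$.

So $p=0$, and $h^0(d)\ge2$ by Lemma 2.1. If $z>0$, then $z\ge4$, and $y\ge5$ by the Hodge index theorem. This gives $\Phi\ge12x-42>0$.

Hence $d\equiv mC$ with $m\ge2$ and $h\cdot C\ge2$, so $y=4$ or $y\ge6$. If $y\ge6$, then $\Phi\ge6x-30>0$. If $y=4$ and $s\ge2$, then $\Phi\ge7x-36>0$. If $y=4$ and $s=1$, then $h\cdot C=2$, contrary to Lemma 2.2. ∎

## 5. Proof of Theorem B

Existence was proved in §3. From now on $A$ is totally nondegenerate, so **disjoint invariant divisors have the same type**.

By [B1, Theorems 4.3, 5.7 and 6.6], there are three possibilities: $X$ is a toric $\mathbb P^2$-bundle over a Hirzebruch surface, or a toric $\mathbb P^1$-bundle over a threefold with $\rho=2$, or it has five primitive collections.

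### 5.1. $\mathbb P^2$-bundles over $S=\mathbb F_n$

**Case I: all base divisors have one type $C$.** This always holds if $n>0$, since the two disjoint invariant sections differ by $n$ fibres.

The translates of $C$ are cubics in the fibres. The map $B=A/C\to S$ is injective, because two cubics in a plane meet. It is an immersion, since otherwise one of these cubics would have trivial normal bundle in its plane.

The curve $B$ meets every invariant curve positively, so it is ample. As $K_S+B$ is effective and $(K_S+B)B=0$, we get $B\in|-K_S|$. Hence $n\le1$.

By Lemma 2.4(b), the fibre divisors satisfy $d_i\equiv mC'$, where $mk=3$ and $k=C\cdot C'$. Their differences have degree zero on $B$, so $X=\mathbb P(\mathcal O\oplus\lambda^r\oplus\lambda^s)$.

Suppose that $n=0$ and $\gcd(r,s)=1$. The bundle $\eta=\lambda|_B$ is nontrivial because $B$ is embedded. Its pull-back to $A$ is an integer combination of the $d_i$, so it becomes trivial under the isogeny $C'\to B$ of degree $k$. Thus $k=3$, $m=1$, and $\eta$ has order three.

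Now $h^0(d_i)=1$, and distinct lines cut distinct divisors on a cubic. So the $d_i$ are pairwise non-isomorphic. Therefore $0,r,s$ are distinct modulo $3$, and $3\mid r+s$.

**Case II: $n=0$ and the rulings have different types.** Write their pull-backs as $a\equiv pC_1$ and $b\equiv qC_2$, with $2\le p\le q$. Let $d_0,d_1,d_2$ be the fibre divisors, and put $\omega=\sum_{i<j}d_id_j$.

*We have $\omega>0$.* Otherwise the $d_i$ have a common type $C_3$, which differs from $C_1$ and $C_2$ by Lemma 2.3. Independence of the three types forces $X=S\times\mathbb P^2$. Then Lemma 2.3 for $C_3$ gives $ab=0$, a contradiction.

*We have $C_1\cdot C_2=1$.* Otherwise some nonzero translation of $A$ preserves the map to $S$. The embedding and its translate give disjoint sections of $X\times_SA\to A$. But by (3) their intersection number is $\omega>0$.

We can therefore write
$$d_i\equiv y_iC_1+x_iC_2+z,$$
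where $z$ is integral, orthogonal to $C_1,C_2$, and independent of $i$. Put $z^2=-2\delta$, so that $\delta\ge0$. The integers $x_i,y_i$ are nonnegative, and $x_iy_i\ge\delta$. The $x_i$ are congruent modulo $q$, and the $y_i$ modulo $p$.

Put $\bar x=\sum x_i$ and $\bar y=\sum y_i$. Formulas (3′), (2) for both rulings, and (1) give
$$\Lambda=pq(\omega+2\delta)=p(\omega+2q\bar y)=q(\omega+2p\bar x)=\omega+2p\bar x+2q\bar y+4pq.$$
Hence
$$\bar x=\delta+\frac{(p-1)\omega}{2p},\qquad \bar y=\delta+\frac{(q-1)\omega}{2q},\tag{5}$$
$$(p-1)(q-1)\omega+2(pq-p-q)\delta=4pq.\tag{6}$$

Neither $x=(x_i)$ nor $y=(y_i)$ equals $(1,1,1)$. Otherwise the three fibre coordinates would restrict to sections of one bundle of degree one on an elliptic curve, and would have a common zero.

*Suppose $\delta=0$.* Then $\bar x=2q/(q-1)$, so $q=2$ or $3$. Up to order, $x$ is $(0,0,4)$, $(0,0,3)$ or $(0,2,2)$. The last has $q=2$ and contradicts Lemma 2.2. So two of the $x_i$ vanish, and likewise two of the $y_i$. Then some $d_i$ is zero, which is impossible.

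*So $\delta>0$,* and all $x_i,y_i\ge1$. At most one $x_i$ equals $1$. Indeed, if $x_0=x_1=1$, then $s_0$ and $s_1$ have a common zero on every translate of $C_1$. They thus vanish on a curve $\Gamma$ with $\Gamma\cdot C_1=1$, and $d_0-\Gamma$ is numerically a multiple of $C_1$. As $\Gamma$ misses $D_2$, we have $d_2\equiv x_2\Gamma$. Comparing $z$-components gives $x_2=1$, which was excluded.

By the congruences, any two $x_i$ have sum at least $4$, and $\bar x\ge6$. The same holds for $y$.

Put $\alpha=\bar x-\delta$, a positive integer. Then (6) reads
$$(pq-p-q)\bar x+q\alpha=2pq.$$
Since $\bar x\ge6$, we get $(2p-3)(2q-3)<9$. So $p=2$ and $q\le5$. Now $\omega=4\alpha$, and (5) gives $q\mid2\alpha$. For $q=3,4,5$ this means $\alpha\ge3,2,5$ respectively, which forces $\bar x\le4$. Hence $p=q=2$, and
$$\omega=16,\qquad\bar x=\bar y=\delta+4,\qquad \sum_jy_j(\bar x-x_j)=\omega+6\delta=6\bar y-8.$$

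So some even number $\bar x-x_j$ is less than $6$, and therefore equals $4$. The same holds for $y$. Thus $x$ and $y$ are permutations of $(2,2,\delta)$ if $\delta$ is even, and of $(1,3,\delta)$ if $\delta$ is odd. Also $\sum x_iy_i=\delta^2+2\delta$.

For even $\delta$, this sum is $\delta^2+8$ or $4\delta+4$. For odd $\delta\ge3$, no index has $x_i=y_i=1$, so the sum is $\delta^2+6$, $2\delta+9$ or $4\delta+3$. Up to reordering, the only solutions are
$$\delta=4,\quad x=y=(2,2,4),\qquad\text{and}\qquad\delta=3,\quad x=(1,3,3),\quad y=(3,1,3).$$
The first gives $X=X_*$.

*The second solution does not occur.* Here $d_2=d_0+b=d_1+a$ and $d_0^2=d_1^2=0$. Write $A=E\times E'$, with origins chosen so that $A\to S$ is invariant under $-1$. The zero curves of $s_0$ and $s_1$ are graphs
$$\Gamma_0=\{Q=f(P)+Q_0\},\qquad\Gamma_1=\{P=g(Q)+P_0\},$$
where $f,g$ are isogenies of degree three.

Restrict $d_0+b=d_1+a$ to $\{P\}\times E'$ and add up the points. This gives $f(P)+Q_0=\hat g(P-P_0)$, where $\hat g$ is the dual isogeny. So $f=\hat g$ and $Q_0=-f(P_0)$. Symmetrically, $P_0=-g(Q_0)$. Hence $2P_0=0$ and $2Q_0=0$, and $P_0=0$ if and only if $Q_0=0$. Both curves are therefore symmetric, and the origin lies on both or on neither.

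Choose homogeneous coordinates $a_i,b_j$ on the factors of $S$ that do not vanish at the origin of $A$. Each function $s_1a_i/(s_0b_j)$ has symmetric divisor, and its leading term at the origin has degree zero. It is therefore even. So $-1$ lifts to $d_2$ in such a way that all $s_1a_i$ and $s_0b_j$ are invariant.

It follows that $w$ and $-w$ have the same image in $X$ wherever the odd part of $s_2$ vanishes. Since $d_2$ is ample, this happens along a curve, contradicting injectivity.

### 5.2. $\mathbb P^1$-bundles $X\to Y$

The map $A\to Y$ is finite. If $Y$ were a nontrivial $\mathbb P^1$-bundle over $\mathbb P^2$, its disjoint sections would force all its invariant divisors to have one type, contradicting finiteness. So $Y$ is a $\mathbb P^2$-bundle over $\mathbb P^1$. Let $a\equiv\nu C$ be its base class and $d_0,d_1,d_2$ its fibre divisors, and put $x=d_j\cdot C>0$.

Let $t_0,t_1$ be the disjoint sections of $X\to Y$, ordered so that $t_1-t_0=\alpha a+\beta d_0$ on $X$ with $\beta\ge0$. If $\beta=0$, then $X$ is a $\mathbb P^2$-bundle over a Hirzebruch surface, and §5.1 applies.

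Suppose $\beta>0$. Then the common type of $t_0,t_1$ is not $C$. Put $t=t_0+t_1$ and
$$k=t\cdot C=2t_0\cdot C+\beta x\ge2+\beta x.$$
We have $d_j\equiv(x/k)t+\mu_jC$ with $\mu_j\in\mathbb Q$. Put $\mu=\sum\mu_j$. Applying (3) on $X$ and then on $Y$ gives
$$\Lambda=(ad_0)(td_2)+(at)(d_0d_1)=\nu kx\mu.$$
Formulas (2) and (1) give
$$\Lambda=\nu(2x+k)\mu=(2x+k)\mu+2\nu(k+3x).$$
So $\mu\ne0$ and $(k-2)(x-1)=2$. This forces $x=2$, $k=4$ and $\beta=1$, and then $2(\nu-1)\mu=5\nu$. But $\beta=1$ makes each $d_j-(t_1-t_0)$ an integer multiple of $a$, so $\mu\in\nu\mathbb Z$. This is a contradiction.

### 5.3. Five primitive collections

By [B1, Theorem 6.6], the rays form five nonempty sets $\{v_i\},\{y_i\},\{z_i\},\{t_i\},\{u_i\}$. The primitive collections are the unions of two cyclically consecutive sets. The relations are generated by
$$\textstyle\sum z_i+\sum t_i=0,\qquad\sum t_i+\sum u_i=\sum y_i,\qquad\sum u_i+\sum v_i=\sum c_jz_j+\sum b_jt_j,$$
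with $b_j,c_j\ge0$ and $c_1=0$.

We use the same letters for the divisor classes. All $v_i$ have one class $v$, and similarly for $y$ and $u$. Moreover
$$v=u+y,\qquad z_1=t_j+y+b_jv=z_j+c_jv.\tag{7}$$

There are seven rays, so two consecutive sets are singletons. Their divisors have a common type $C$.

Suppose one of them is $\{z_1\}$. Then (7) gives $t_j\cdot C=y\cdot C=0$. Hence $v\cdot C>0$ and all $b_j=0$. The description is then symmetric under $v\leftrightarrow z$, $u\leftrightarrow t$. So it suffices to exclude the following two cases.

**Case I: $\{v_1\}$ is one of two consecutive singletons.** By (7), $u,v,y$ have type $C$. All $z_j,t_j$ restrict to one bundle on $C$, of degree $e\ge3$ by Lemma 2.2.

As $z_1t_1\ge yt_1>0$, Lemma 2.3 shows that there are at least four rays $z_j,t_j$. So the other three sets are singletons. If the $z$-set or the $t$-set were also a singleton, its divisor would have type $C$. Hence each has two elements.

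Thus $X$ is the blow-up $\pi$ of a $\mathbb P^3$-bundle over $\mathbb P^1$ along the line $D_{t_1}\cap D_{t_2}\cap D_u$. Write $v\equiv\nu C$ and $y\equiv mC$, with $0<m<\nu$. Put $\omega=z_1z_2+t_1t_2$. By (3),
$$(\pi_*[A])^2=\nu e(\omega+2me).$$

On the exceptional divisor $j:D_y\to X$ we have $u=-y$, $z_1^2=0$, $u^2z_1=1$ and $u^3=-2$. Write $[A]-\pi^*\pi_*[A]=j_*(\alpha u+\beta z_1)$. Intersecting with $D_yD_u$ and $D_yD_{z_1}$ gives $\beta=2\alpha$ and $\alpha=-me$. This class therefore has square $-2m^2e^2$, and (1) becomes
$$\nu e\omega+2e^2m(\nu-m)=3\omega+8\nu e.\tag{8}$$

Write the four classes $z_j,t_j$ numerically as $d+r_iC$, with $\min r_i=0$. Then $\omega=2d^2+e\sum r_i$. By (7), each $z_j-t_k$ is a multiple of $C$ with coefficient congruent to $m$ modulo $\nu$, and so is nonzero. Hence $\sum r_i\ge2$. If equality holds, then $z_1=z_2$ and $t_1=t_2$ on $X$, so $h^0(d)\ge2$ by Lemma 2.1.

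Using $\omega\ge2e$ and $m(\nu-m)\ge\nu-1$ in (8) gives $e(2\nu-1)\le4\nu+3$. So $e=3$ and $\nu\le3$.

* If $\nu=2$, then $\omega=10$. So $\sum r_i=2$ and $d^2=2$, contradicting $h^0(d)\ge2$.
* If $\nu=3$, then $\omega=6$. So $\sum r_i=2$ and $d^2=0$, and (7) gives $z_j=t_1+y$ with $m=1$. Since $h^0(t_1)\ge2$ and $t_1\cdot C=3$, we have $t_1\equiv3C'$ with $C\cdot C'=1$. On $C'$ the classes $y,z_1,z_2$ restrict to the same bundle of degree one. Their coordinates then have a common zero, although these rays form a primitive collection.

**Case II: $\{t_1\},\{u_1\}$ are the only consecutive singletons.** The rays are $v_1,v_2,y,z_1,z_2,t,u$. So $X$ is the blow-up of a $\mathbb P^2$-bundle over $\mathbb P^2$ along the ruled surface $D_t\cap D_u$. The class $h=v$ is the pull-back of $\mathcal O_{\mathbb P^2}(1)$.

By (7), $y=h-u$ and $z_i=n_ih+t-u$, with $n_1\ge1$. Not all these classes have degree zero on $C$, so $e=h\cdot C\ge2$. It follows that $n_2\ge0$ and that $h$ is ample. Put
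$$x=h^2\ge6,\qquad T=ht,\qquad U=hu,\qquad s=n_1+n_2.$$
Both $T$ and $U$ are positive multiples of $e$, and $y^2\ge0$ gives $U\le x/2$.

Put $Z=z_1+z_2$. In (4) we have $\eta^2=(yh)(yZ)$, by (3) on the ruled surface. Together with (3′) this gives
$$\Lambda=x(tZ)+U(yZ)+(hz_1)(hz_2).$$
The right side of (1) is $3x+U+tZ+z_1z_2+3h(t+Z)$. So the following quantity vanishes:
$$\Phi=n_1n_2x(x-1)+s\big[2T(x-1)-U^2+U-3x\big]+T^2-9T-U^2+5U-3x.$$
It is increasing in $T$.

Suppose $n_2\ge1$. Replace $n_1n_2$ by its lower bound $s/2$. The resulting coefficient of $s$ is at least $x^2/4+x-4>0$, so $s\ge2$ gives
$$\begin{aligned}\Phi&\ge x^2-10x+T(4x-13)+T^2-3U^2+7U\\&\ge \tfrac14x^2-\tfrac{13}2x+T(4x-13)+T^2.\end{aligned}$$
The last expression is positive unless $(x,T)=(6,2)$. In that case $e=U=2$, and the first line equals $4$.

Suppose $n_2=0$. Then $z_2=t-u$ is effective and nonzero, so $T\ge U+e$. After substituting $T=U+e$, the expression is increasing in $U\in[e,x/2]$. Hence
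$$\Phi\ge s\big[(4e-3)x-e^2-3e\big]+3e^2-13e-3x.$$
If $e\ge3$, then $s\ge1$ and $x\ge2e$ give $\Phi\ge10e^2-28e>0$. If $e=2$, then $s\ge2$ by Lemma 2.2, so $\Phi\ge7x-34>0$.

Both cases are impossible, which proves Theorem B. ∎

## 6. Proof of Theorem C

Existence for $V^4$ and $W$ was proved in §3, and the other listed cases were known.

**Picard number at most three.** Theorem A settles $\rho=2$. We check that the only Fano fourfolds in Theorem B are products.

Consider a $\mathbb P^2$-bundle whose summands, in the quotient convention, have degrees $n_0,n_1,n_2$ on an invariant curve $\Gamma\subset S$. Some section over $\Gamma$ has anticanonical degree
$$-K_S\cdot\Gamma-\sum_i(n_i-\min_j n_j).$$
Let $(r,s)\ne(0,0)$. On the exceptional curve of $\mathbb F_1$ the sum is at least $3$. On $\mathbb P^1\times\mathbb P^1$ the sums for the two rulings add up to at least $3$, so one of them is at least $2$. For $X_*$ the sum is $2$ on each ruling. So none of these fourfolds is Fano.

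By Sato's reduction, it remains to exclude $L_{11},L_{13},Q_{16},U_8,I_9,Z_1,Z_2$. Their fans are given in [B2]; see also [S2].

### $L_{11}$, $L_{13}$, $Q_{16}$ and $U_8$

These are toric bundles over $\mathbb P^1\times\mathbb P^1$. Their fibres are, respectively, $\mathbb P^1\times\mathbb P^1$, $\mathbb F_1$, and the del Pezzo surfaces of degrees $7$ and $6$. In each case the two pairs of base rays have sums $z$ and $-z$, where $z$ is a fibre ray. So if $a,b$ are the classes of the rulings, then $a-b$ is an integer combination of fibre divisors.

*The classes $a,b$ have different types.* Otherwise, by Lemma 2.4(b), all fibre divisors have one type $C'$. A component $\Gamma$ of $A\cap D_z$ is then a translate of $C'$. We have $D_z\cong(\mathbb P^1)^3$, and $\Gamma$ has degree zero on the fibre divisors, so $\Gamma$ embeds in the base. Its bidegree must be $(2,2)$. But $a-b$ is trivial on $\Gamma$, so the two projections are given by the same pencil and cannot embed it.

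Hence $ab\ge4$ and $(a-b)^2<0$.

For $Q_{16}$ and $U_8$, the disjointness graph of the fibre divisors is connected. They therefore have one type, so $(a-b)^2=0$. For $L_{11}$, the class $a-b$ is the difference of the disjoint divisors belonging to $\pm z$, so again $(a-b)^2=0$. These three cases are excluded.

The fourfold $L_{13}$ is a $\mathbb P^1$-bundle over $(\mathbb P^1)^3$ whose sections satisfy $t_1-t_0=h_1+h_2-h_3$. The preceding argument applies to both pairs $(h_1,h_3)$ and $(h_2,h_3)$. So $y_1=h_2h_3$ and $y_2=h_1h_3$ are at least $4$.

From $(t_1-t_0)^2=0$ we get $y_3:=h_1h_2=y_1+y_2\ge8$, and then $(t_1-t_0)h_i=y_i>0$. As $t_0$ and $t_1$ have the same type, $t_0h_i\ge2$. Hence $n_i=(t_0+t_1)h_i\ge y_i+4$.

Formulas (1) and (3) give $\sum n_iy_i=4\sum y_i+2\sum n_i$, that is,
$$\sum_i(n_i-4)(y_i-2)=24.$$
All terms are positive and the third is at least $48$, a contradiction.

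### $I_9$

The primitive relations are
$$v_7+v_8=v_3,\qquad v_3+v_6=v_7,\qquad v_6+v_8=0,$$
$$v_1+v_2=v_7,\qquad v_3+v_4+v_5=v_8,\qquad v_4+v_5+v_7=0.$$
This is a toric bundle over $\mathbb P^1$ with base class $a=d_1=d_2$. The divisors $d_3,d_6,d_7,d_8$ have one type, and $d_4=d_5=a+d_3+d_7$. By projectivity, $a$ has a different type. So
$$P=a(d_3+d_7)>0,\qquad Q=a(d_3+d_6+d_7+d_8)>0.$$
Formulas (2) and (1) give $\nu(2P+2Q)=6P+4Q$. Then $2<\nu<3$, which is impossible.

### $Z_1$ and $Z_2$

Start from the $\mathbb P^2$-bundle over $\mathbb P^2$ with relations
$$t+t'+z=0,\qquad u+u'+w=\varepsilon z.$$
Blow up twice, adding the rays $y=t+u$ and $y'=t'+u'$. This gives $Z_1$ for $\varepsilon=0$ and $Z_2$ for $\varepsilon=1$.

Use the same letters for the divisor classes, and put $h=w$. Then
$$h=u+y=u'+y',\qquad z+\varepsilon h=t+y=t'+y'.$$
The classes $t,u$ have a common type $C$, and $t',u'$ have a common type $C'$.

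**For $Z_2$** we get $t=z+u$ and $t'=z+u'$. So $z,t,u,t',u'$ all have type $C$. By Lemma 2.3, $h$ and $y$ have a common type different from $C$. This contradicts $h=u+y$.

**For $Z_1$**, the first centre is $\mathbb P^1\times\mathbb P^1$. The second is $\mathbb P^1\times\mathbb P^1$ blown up at a point, with exceptional curve cut out by $D_y$. Applying (4) twice gives
$$\Lambda=2h^2z^2+(hz)^2-2(yh)(yz)-2(y'h)(y'z)+(yy')^2.\tag{9}$$
The classes $h$ and $z$ are base-point-free. Put $x=h^2$, and let $T,U,T',U'$ be the $h$-degrees of $t,u,t',u'$.

*Suppose $C=C'$.* The classes $h,z,y,y'$ restrict to one bundle on $C$, of degree at least $3$ by Lemma 2.2. So $T,U,T',U'\ge3$. Also $h$ and $z$ are ample, so $hz\ge6$ by the Hodge index theorem. Put
$$n=T+U'=T'+U\ge6,\qquad\omega=hz+yy'\ge6.$$
Then (9) becomes $\Lambda=n\omega+2(TU'+T'U)$, while (1) gives $\Lambda=3\omega+8n$. Both $TU'$ and $T'U$ are at least $3(n-3)$. So the first expression exceeds the second by at least $10n-54>0$, a contradiction.

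*Suppose $C\ne C'$.* Then $h$ is ample, so $x\ge6$. The class $z-h=t-u=t'-u'$ is numerically trivial, and it is trivial on both $C$ and $C'$.

Put $k=uu'$. If $k=1$, then $A=C\times C'$ and this class is trivial. The disjoint divisors $t,u$ would then be linearly equivalent with $h^0(u)=1$, which is impossible. So $k\ge2$.

Put $\sigma=U+U'$. From $y^2\ge0$ and $y'^2\ge0$ we get $2\le U,U'\le x/2$. Hence $\sigma\le x$ and $(U-U')^2\le x(\sigma-4)/2$. The right side of (1) is $6x+5\sigma+k$. Subtracting it from (9) gives
$$\begin{aligned}0&=2x(\sigma-3)-(U-U')^2-5\sigma+2k(x-\sigma)+k(k-1)\\&\ge\tfrac32x\sigma-9\sigma+2>0.\end{aligned}$$
This contradiction completes the proof of Theorem C. ∎
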